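\documentclass[10pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\calH}{\mathcal{H}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\class}{\mathcal{C}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\VoR}{VoR}
\DeclareMathOperator{\pr}{pr}

\title{The Value of Recall by Backward Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{value of recall} is the factor by which a forgetful player's utility grows once she remembers everything she has seen and done. Berker, Tewolde, Anagnostides, Sandholm, and Conitzer (AAAI 2025) proved that, in any single-player game, it is at most the largest \emph{branching factor} of a chance node divided by the smallest \emph{absentmindedness coefficient} of a leaf. We give a short, self-contained proof of this theorem. Once continuation values are weighted by chance probabilities, they are averaged at player nodes and added at chance nodes, and the branching factor bounds them by a backward induction with three one-line cases. The proof needs no pure optimal strategy, no count of reachable leaves, and no property of the perfect recall refinement.
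\end{abstract}

\section{Introduction}

Much of the theory of extensive-form games assumes \emph{perfect recall}: whatever a player once knew, she still knows~\citep{Kuhn53}. Several applications drop that assumption on purpose. Poker programs discard part of their history to save space~\citep{Waugh09}, and a team whose members cannot communicate acts like one forgetful player~\citep{Celli18}. A player may even be \emph{absentminded}, unable to tell whether she has already faced her current decision~\citep{Piccione97}.

\citet{Berker25} measured the cost of forgetting by the \emph{value of recall (VoR)}, the ratio between a player's utility with and without perfect recall. Their main characterization result bounds VoR under optimal play in every single-player game, using one parameter for chance and one for absentmindedness. In this paper, we ask: \emph{how little is needed to prove that bound?}

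\subsection{A change of scale: chance nodes only add}

Suppose that a fair die is rolled and the player receives a prize depending on the face. Her expected utility is an average of six prizes. If we first multiply each prize by its probability $1/6$, it becomes a \emph{sum} of six numbers, and so is at most six times the largest of them.

The same rescaling works throughout a game tree. Multiply the expected utility at each node by the probability that chance makes the moves leading there. The resulting values add at chance nodes and average at player nodes, whatever the player knows. The branching factor also adds at chance nodes, and never increases along a path. The two quantities can therefore be compared node by node.

\subsection{Overview of our results}

We prove the bound of \citet{Berker25} in full generality (Theorem~\ref{thm:main}). Their proof starts from a pure optimal strategy of the perfect recall refinement. It uses the following ingredients:
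\begin{enumerate}
    \item the refinement has perfect recall, and hence no absentmindedness;
    \item a single-player game without absentmindedness has a pure optimal strategy, for which they cite \citet{Koller92};
    \item the utility of a pure strategy is a chance-weighted sum over the leaves it reaches;
    \item the number of those leaves is at most the branching factor, by an induction that uses purity to locate the next reachable chance node below each chance action;
    \item a forgetful player can aim at any one leaf by matching the action frequencies on its path.
\end{enumerate}
We keep the last ingredient, which is theirs, and reprove it in two sentences. The other four are replaced by one induction, which applies directly to every behavioral strategy. To our knowledge, theirs is the only earlier proof covering chance and absentmindedness together.

Since our induction does not depend on what the player knows, it gives the same bound for partial recall and for perfect information (Corollary~\ref{cor:any}). We also record a family of games in which chance and absentmindedness are both present and the bound is attained (Example~\ref{ex:tight}).

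\section{Preliminaries}

We use the model of \citet{Berker25}, restricted to one player, and omit the player's index.

\subsection{Games with imperfect recall}

\begin{defn}
A \emph{single-player game} $\Gamma$ consists of the following.
\begin{enumerate}
    \item A finite tree with nodes $\calH$, root $h_0$, and leaves $\calZ$. Each nonterminal node $h$ has a nonempty action set $A_h$, and action $a \in A_h$ leads to the child $ha$.
    \item A set $\calH_c$ of nonterminal \emph{chance nodes}, each with a distribution $\Prob_c(\cdot \mid h)$ on $A_h$. The remaining nonterminal nodes are \emph{player nodes}.
    \item A partition of the player nodes into \emph{infosets}. All nodes of an infoset $I$ have the same action set $A_I$.
    \item A utility function $u : \calZ \to \mathbb{R}_{\geq 0}$.
\end{enumerate}
The first two items form the \emph{game tree}.
\end{defn}

\paragraph{Strategies and utilities}
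A (behavioral) \emph{strategy} $\pi$ assigns a distribution $\pi(\cdot \mid I)$ on $A_I$ to each infoset $I$, from which an action is drawn afresh at every visit. The expected utility from node $h$ onward is
\[
U(\pi \mid h) =
\begin{cases}
u(h) & \text{if } h \in \calZ,\\
\sum_{a} \pi(a \mid I)\, U(\pi \mid ha) & \text{if $h$ lies in infoset } I,\\
\sum_{a} \Prob_c(a \mid h)\, U(\pi \mid ha) & \text{if } h \in \calH_c.
\end{cases}
\]
We write $\OPT(\Gamma) = \max_\pi U(\pi \mid h_0)$. We let $\chi(h)$ be the product of the probabilities of the chance moves on the path from $h_0$ to $h$; in particular, $\chi(h_0) = 1$.

\subsection{Value of recall}

\begin{defn}
The \emph{perfect recall refinement} $\pr(\Gamma)$ has the same game tree and utilities as $\Gamma$. Two nodes share an infoset of $\pr(\Gamma)$ exactly when they share one in $\Gamma$ and the paths to them contain the same sequence of the player's infoset--action pairs in $\Gamma$. The \emph{value of recall} (under optimal play) of a game $\Gamma$ and of a class of games $\class$ are
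\[
\VoR(\Gamma) = \frac{\OPT(\pr(\Gamma))}{\OPT(\Gamma)}
\qquad\text{and}\qquad
\VoR(\class) = \sup_{\Gamma \in \class} \VoR(\Gamma).
\]
\end{defn}

Games with $\OPT(\Gamma) = 0$ are left out of the supremum; the proof below shows that their numerator is also $0$.

\section{Bounding the Value of Recall}

We first recall the two parameters of \citet{Berker25}. Neither depends on the utilities.

\paragraph{Absentmindedness}
For a leaf $z$, let $n_z(I)$ be the number of visits to infoset $I$ on the path to $z$, and let $n_z(I,a)$ be the number of those visits at which $a$ is taken. The \emph{absentmindedness coefficient} of $z$ is
\[
\alpha(z) = \prod_{(I,a)\,:\, n_z(I,a) > 0} \left( \frac{n_z(I,a)}{n_z(I)} \right)^{n_z(I,a)} \in (0,1].
\]
An infoset visited only once contributes a factor of $1$.

\paragraph{Chance nodes}
The \emph{branching factor} of a chance node $h$ is defined from the leaves upward by
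\[
\beta(h) = \sum_{a \in A_h} b(ha).
\]
Here, for any node $g$, the number $b(g)$ is the maximum of $\beta$ over the chance nodes in the subtree rooted at $g$ (including $g$), or $1$ if there are none. Since $\beta \geq 1$ and a maximum over a larger set is no smaller,
\begin{equation}\label{eq:b}
b(ha) \leq b(h) \ \text{ for every child } ha \text{ of } h,
\qquad
\beta(h) \leq b(h) \ \text{ for every } h \in \calH_c.
\end{equation}
Also $b(h_0) = \max_{h \in \calH_c} \beta(h)$, with the convention of \citet{Berker25} that this maximum is $1$ when $\calH_c = \emptyset$.

We can now state and prove the theorem.

\begin{thm}[{\citealp[Section~4]{Berker25}}]\label{thm:main}
Fix a game tree and an infoset partition, and let $\class$ consist of all single-player games built on them. Then
\[
\VoR(\class) \leq \max_{z \in \calZ,\; h \in \calH_c} \frac{\beta(h)}{\alpha(z)}.
\]
\end{thm}

\begin{proof}
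Fix $\Gamma \in \class$ and put $M = \max_{z \in \calZ} \chi(z) u(z)$. We compare both optimal utilities with $M$.

Given a leaf $z$, play $a$ with probability $n_z(I,a)/n_z(I)$ at each infoset $I$ of $\Gamma$ on the path to $z$, and play arbitrarily elsewhere. This reaches $z$ with probability $\alpha(z)\chi(z)$, and utilities are nonnegative, so
\begin{equation}\label{eq:lower}
\OPT(\Gamma) \;\geq\; \max_{z \in \calZ} \alpha(z)\chi(z)u(z) \;\geq\; M \min_{z \in \calZ} \alpha(z).
\end{equation}

Now let $\pi$ be any strategy of $\pr(\Gamma)$, and put $w(h) = \chi(h)\, U(\pi \mid h)$. We show that $w(h) \leq M b(h)$ for every node $h$, by induction from the leaves, using~\eqref{eq:b}.
\begin{itemize}
    \item If $h$ is a leaf, then $w(h) = \chi(h)u(h) \leq M = M b(h)$.
    \item If $h$ is a player node, then $\chi(ha) = \chi(h)$, so $w(h)$ is a weighted average of the numbers $w(ha) \leq M b(ha) \leq M b(h)$.
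    \item If $h$ is a chance node, then $\chi(ha) = \chi(h)\Prob_c(a \mid h)$, so $w(h) = \sum_a w(ha) \leq M\beta(h) \leq M b(h)$.
\end{itemize}
At the root, $w(h_0) = U(\pi \mid h_0)$. Hence
\begin{equation}\label{eq:upper}
\OPT(\pr(\Gamma)) \;\leq\; M b(h_0) \;=\; M \max_{h \in \calH_c} \beta(h).
\end{equation}
Dividing~\eqref{eq:upper} by~\eqref{eq:lower} proves the theorem.
\end{proof}

Inequalities~\eqref{eq:lower} and~\eqref{eq:upper} also contain the two separate, utility-dependent bounds of \citet{Berker25}: take $\chi \equiv b \equiv 1$ for games without chance nodes, and $\alpha \equiv 1$ for games without absentmindedness. More generally, they give the following, which we verify in the appendix.

\begin{cor}\label{cor:any}
Let $\Gamma$ be a single-player game with $\OPT(\Gamma) > 0$, and let $\Gamma'$ have the same game tree and utilities but arbitrary infosets. If $z^*$ maximizes $\chi(z)u(z)$ and $\alpha$ is computed in $\Gamma$, then
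\[
\frac{\OPT(\Gamma')}{\OPT(\Gamma)} \leq \frac{\max_{h \in \calH_c} \beta(h)}{\alpha(z^*)}.
\]
\end{cor}

\citet{Berker25} give one tight example for chance and another for absentmindedness. Playing variants of the two in succession shows that the combined bound is tight as well.

\begin{ex}\label{ex:tight}
Fix $n \geq 2$ and an even $m \geq 2$. Chance draws $i \in \{1,\dots,n\}$ uniformly, and the player observes it at a singleton infoset with one action. She then forgets $i$ and, at an infoset $J$ containing $n$ nodes, names some $j \in \{1,\dots,n\}$. If $j \neq i$, the game ends with utility $0$. Otherwise she chooses $m$ times between $\mathsf{L}$ and $\mathsf{R}$, with all these nodes in a single infoset. She gets $1$ for the sequence $\mathsf{L}^{m/2}\mathsf{R}^{m/2}$ and $0$ for any other.

Every infoset of $\pr(\Gamma)$ is a singleton, so $\OPT(\pr(\Gamma)) = 1$. In $\Gamma$, she names $i$ with probability $1/n$ whatever she does at $J$. Playing $\mathsf{L}$ with probability $p$ therefore earns $(p(1-p))^{m/2}/n$, so $\OPT(\Gamma) = 2^{-m}/n$ and $\VoR(\Gamma) = n2^m$.

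The only chance node has $\beta = n$. Leaves with $j \neq i$ have $\alpha = 1$. Any other leaf, with $k$ choices of $\mathsf{L}$, has $\alpha = 2^{-mH(k/m)}$, where $H \leq 1$ is the binary entropy and $H(1/2) = 1$. Thus $\min_z \alpha(z) = 2^{-m}$, and the bound of Theorem~\ref{thm:main} is exactly $n2^m$.
\end{ex}

\section{Further Related Work}

Theorem~\ref{thm:main}, the parameters $\alpha$, $\beta$, and $\chi$, and the strategy behind~\eqref{eq:lower} are all due to \citet{Berker25}. Our induction can be viewed as a weighted form of their leaf count. Carrying the utilities through the induction is what removes the need to pass to a pure strategy first.

\paragraph{Exact characterizations}
\citet{Berker26} recently expressed the worst-case gain from any information refinement as a maximum of fractional chromatic numbers, and showed that the threshold problem for the value of recall is $\Sigma_2^p$-complete. Their characterization is sharper than Theorem~\ref{thm:main} where it applies, but it assumes that there is no absentmindedness.

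\paragraph{Recursions on game trees}
Weighting utilities by the probabilities of moves outside the player's control is standard; it underlies the sequence form~\citep{Stengel96} and counterfactual values~\citep{Zinkevich07}. So are recursions that take maxima at decisions and sums at observations. In particular, \citet{Fan24} compute their \emph{treeplex $\ell_\infty$ norm} in this way. In their language, \eqref{eq:upper} corresponds to bounding that norm, for the perfect-information tree, by the \emph{leaf count} times the ordinary $\ell_\infty$ norm. Our contribution is the observation that this elementary recursion, applied to $\beta$ as originally defined, suffices for the theorem.

\section{Conclusions and Future Research}

We proved the general bound on the value of recall by comparing both optimal utilities with the largest chance-weighted utility of a single leaf. The argument also shows where the bound can be loose: \eqref{eq:lower} credits the forgetful player with only one leaf, and \eqref{eq:upper} allows the other player perfect information. It would be interesting to extend the exact characterization of \citet{Berker26}, which avoids both losses, to games with absentmindedness.

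\appendix
\section{Omitted Proofs}

\subsection{Proof of Corollary~\ref{cor:any}}

\begin{proof}
Let $M = \chi(z^*)u(z^*)$. Since $\OPT(\Gamma) > 0$, some leaf has $\chi(z)u(z) > 0$, so $M > 0$. The induction leading to~\eqref{eq:upper} uses only that $\pi$ gives a distribution over actions at each player node. It therefore applies to every strategy of $\Gamma'$, and yields $\OPT(\Gamma') \leq M \max_{h \in \calH_c}\beta(h)$. The first inequality of~\eqref{eq:lower} gives $\OPT(\Gamma) \geq \alpha(z^*)M$. Dividing proves the claim.
\end{proof}

\end{document}
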